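\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\D{\mathcal{D}}

\title{A short proof for the $2$-diameter game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $(2:b)$ $2$-diameter game, Maker and Breaker alternately claim
$2$ and $b$ edges of the complete graph on $n$ vertices, and Maker
wants a spanning subgraph of diameter at most $2$. Balogh, Martin and
Pluh\'ar proved that, for large $n$, Maker wins if
$b\le \frac19 n^{1/8}/(\ln n)^{3/8}$ and Breaker wins if
$b\ge(2+\epsilon)\sqrt{n/\ln n}$. We give a short, self-contained
proof in which Maker plays greedily with respect to a single weight
function. The same proof lets Maker win for all
$b\le 0.49\sqrt{n/\ln n}$, so it determines the breaking point of the
game up to a constant factor.
\end{abstract}

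\maketitle

\section{Introduction}

A Maker-Breaker game is played on a finite set, the board, some of
whose subsets are designated as winning sets. The two players take
turns claiming free (that is, unclaimed) elements until none is left.
Maker wins if he then owns a whole winning set, and Breaker wins if he
has prevented this.

\subsection{Biased positional games}

A round of an $(a:b)$-game consists of a turn of Maker, who claims $a$
elements, followed by a turn of Breaker, who claims $b$. The last
round is cut short if the board runs out. For fixed $a$, the
\emph{breaking point} is the least $b$ for which Breaker has a winning
strategy.

The basic method for such games is that of Erd\H{o}s and
Selfridge~\cite{ES}, which Beck~\cite{Beck} extended to the biased
case. A player assigns a weight to each way in which he might lose,
and moves greedily so that the total weight does not increase from one
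round to the next. We follow this method, but our proofs do not rely
on any quoted result.

\subsection{Graph games}

Biased games on the edges of $K_n$ go back to Chv\'atal and
Erd\H{o}s~\cite{CE}. Balogh, Martin and Pluh\'ar~\cite{BMP} introduced
the game $\D_d(a:b)$, the $(a:b)$-game on this board in which Maker
must build a spanning subgraph of diameter at most $d$. They observed
that a pairing strategy wins $\D_2(1:1)$ for Breaker when $n\ge4$.
Their main theorem shows how much Maker gains from a second edge.

\begin{theorem}[Balogh-Martin-Pluh\'ar~\cite{BMP}]\label{thm:BMP}
Fix $\epsilon>0$ and let $n$ be sufficiently large. Then $\D_2(2:b)$
is won by Maker for $b=\frac19 n^{1/8}/(\ln n)^{3/8}$, and by Breaker
for $b=(2+\epsilon)\sqrt{n/\ln n}$.
\end{theorem}

Almost all of their proof concerns Maker. His strategy has two phases,
and in the first of them he rotates among four subgames: a ratio game,
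a degree game, an expansion game, and a weight function game which
joins the vertices of high Breaker degree. We use one weight function
on all pairs of vertices, and one rule throughout the game. No degree
or expansion estimates are needed, and the bound improves.

\begin{theorem}\label{thm:main}
Fix $\epsilon>0$, let $n$ be sufficiently large, and let $b$ be a
positive integer.
\begin{enumerate}
\item[(i)] If $b\le 0.49\sqrt{n/\ln n}$, then Maker wins $\D_2(2:b)$.
\item[(ii)] If $b\ge(2+\epsilon)\sqrt{n/\ln n}$, then Breaker wins
$\D_2(2:b)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:BMP}. It also shows
that the breaking point has order $\sqrt{n/\ln n}$, which was
conjectured in~\cite{BMP} up to a polylogarithmic factor. Our
contribution is part~(i). For part~(ii) we keep the strategy
of~\cite{BMP}, and include a proof of the box game lemma on which it
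rests.

We know of no other proof or improvement of Maker's bound in
Theorem~\ref{thm:BMP}. The closest later work is by Barkey, Borchardt,
Clemens, Maksimovi\'c, Mikala\v{c}ki and
Stojakovi\'c~\cite{Rainbow}. For fixed $d\ge3$ they showed that the
breaking point of $\D_d(1:b)$ has order $n^{1-1/\lceil d/2\rceil}$,
which disproves the corresponding conjecture of~\cite{BMP} for
$d\ge4$. Their Maker combines randomized strategies with a balancing
game of Allen, B\"ottcher, Kohayakawa, Naves and Person~\cite{Allen},
in which Beck's weights are applied to sets that grow during play.

\subsection{Probabilistic intuition}

If both players moved at random, Maker's graph would resemble $G(n,p)$
with $p=2/(b+2)$. The threshold for $G(n,p)$ to have diameter at most
$2$ is $p\sim\sqrt{2\ln n/n}$, see~\cite{Bol}, and this predicts a
breaking point near $\sqrt{2n/\ln n}$. In $G(n,p)$ the expected number
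of pairs without a common neighbor is $\binom n2(1-p^2)^{n-2}$. We
obtain Theorem~\ref{thm:main}(i) by showing that the first moment
condition is sufficient in the game as well, once $p$ is lowered to
about $(\ln2)/b$.

\begin{theorem}\label{thm:criterion}
Let $n\ge3$ and $b\ge1$ be integers, and put $p=1-2^{-1/b}$. If
\begin{equation}\label{eq:criterion}
\binom n2(1-p^2)^{n-2}<1,
\end{equation}
then in the $(2:b)$-game on $K_n$ Maker can build a graph in which
every two of the $n$ vertices have a common neighbor.
\end{theorem}

Section~2 treats the box game, which only Breaker uses. In Section~3
we prove Theorems~\ref{thm:main} and~\ref{thm:criterion}.

\section{An auxiliary game}

The following lemma and its balancing strategy are a version of the
box game argument of Chv\'atal and Erd\H{o}s~\cite{CE}; see also
Hamidoune and Las Vergnas~\cite{HL}.

\begin{lemma}\label{lem:box}
Let $h\ge2$. Suppose that Maker is about to move in a $(2:b)$-game,
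and that there are $2h$ disjoint sets, called boxes, of $t$ free edges
each. If $t<\frac{b-2}{2}\ln h$, then Breaker can claim all edges of
some box.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
After each turn of Maker, Breaker discards exactly two of the
remaining boxes, including those in which Maker has just played. He
then claims his edges one at a time, always from a remaining box with
the most free edges. Hence, at the start of each round, the numbers of
free edges in the remaining boxes differ by at most one.

Suppose that Breaker fills no box in the first $h-1$ rounds. Let one
of these rounds start with $k+2$ boxes, holding $m$ free edges on
average. The two boxes to be discarded hold at least $m-1$ each, so
the other $k$ end the round with at most
$$(k+2)m-2(m-1)-b=km-(b-2)$$
free edges. Thus the average falls by at least $(b-2)/k$. Summing over
$k=2h-2,2h-4,\dots,2$ gives
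$t\ge\frac{b-2}2\sum_{i=1}^{h-1}\frac1i\ge\frac{b-2}2\ln h$, a
contradiction.
\end{proof}

\section{The $2$-diameter game}

\subsection{Proof of Theorem~\ref{thm:main}(ii) -- Breaker's strategy}

We may let Breaker claim fewer than $b$ edges in a turn, since he can
choose the surplus edges arbitrarily and go on regarding them as free.

Fix a vertex $v$. In the first $r=\lceil n/b\rceil$ rounds Breaker
claims only edges at $v$, as many as he can. After that no edge at $v$
is free, and Maker has $2r$ edges. So the set $U$ of Maker's neighbors
of $v$ is final, and its size $t$ is at most $2r$.

Put $h=\lceil n/4\rceil$. Since $r=o(n)$, we can choose $2h$ vertices
$x\ne v$ that are isolated in Maker's graph. Let the box of $x$
consist of the $t$ edges from $x$ to $U$. These boxes are disjoint,
their edges are free, and for large $n$
$$t\le\frac{2n}{b}+2<\sqrt{n\ln n}<\frac{b-2}{2}\ln h .$$
By Lemma~\ref{lem:box}, Breaker can claim the whole box of some $x$.
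In Maker's final graph, $x$ is then neither in $U$ nor adjacent to a
vertex of $U$, so its distance from $v$ exceeds $2$. \qed

\subsection{Proof of Theorem~\ref{thm:criterion} -- Maker's strategy}

Maker will \emph{mark} some of his own edges. A path of length two, or
$2$-path, is \emph{live} if Breaker owns neither of its edges. A pair
of vertices is \emph{closed} if Maker owns a $2$-path joining it, and
\emph{open} otherwise.

\medskip
\noindent\textbf{The weights.} A closed pair has weight $0$. An open
pair has weight
$$(1-p^2)^{x}(1-p)^{y},$$
where $x$ and $y$ count the live $2$-paths joining it that have no
marked edge and one marked edge, respectively. Let $T$ be the total
weight of all pairs. Initially $T<1$ by~\eqref{eq:criterion}. A pair
that is still open when the board is full has no live $2$-path, and so
has weight $1$. It is therefore enough for Maker to ensure that $T$ is
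no larger at the end of each round than at its start.

For an unmarked edge $e$ not owned by Breaker, let
\begin{itemize}
\item $X(e)$ be the total weight of the pairs joined by a live
$2$-path consisting of $e$ and another unmarked edge;
\item $Y(e)$ be the total weight of the pairs joined by a $2$-path
consisting of $e$ and a marked edge.
\end{itemize}
These quantities always refer to the current position. An edge lies on
at most one of the $2$-paths joining a given pair, so moves have the
following effects.

\begin{enumerate}
\item[(a)] \emph{Maker marks $e$, claiming it if it is free.} No
weight increases, and each weight counted in $X(e)$ is multiplied by
at most $\frac{1-p}{1-p^2}=\frac1{1+p}$. So $T$ falls by at least
$\frac p{1+p}X(e)$.
\item[(b)] \emph{Maker claims $e$ without marking it.} No weight
increases, and all pairs counted in $Y(e)$ are now closed. So $T$
falls by at least $Y(e)$.
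\item[(c)] \emph{Breaker claims $e$.} The weights counted in $X(e)$
are divided by $1-p^2$, those counted in $Y(e)$ are divided by $1-p$,
and the others are unchanged. So $T$ rises by
$$\frac{p^2}{1-p^2}X(e)+\frac p{1-p}Y(e)
=\frac p{1-p}\left(\frac p{1+p}X(e)+Y(e)\right).$$
\end{enumerate}
Note also that no move adds a pair to those counted in a sum $X(g)$,
and only marking can add a pair to those counted in a sum $Y(g)$.

\medskip
\noindent\textbf{The strategy.} Each turn of Maker has two steps.
\begin{enumerate}
\item[1.] Among the unmarked edges not owned by Breaker, he chooses
one with the largest value of $X$, say $X^*$. He claims it and marks
it. (If it is already his, he marks it and claims an arbitrary free
edge, which he leaves unmarked.)
\item[2.] In the resulting position he chooses a free edge with the
largest value of $Y$, say $Y^*$. He claims it and does \emph{not} mark
it.
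\end{enumerate}

\medskip
\noindent\textbf{Verification.} Maker's moves never increase $T$, so
we need only consider a round in which Breaker gets to move. By (a)
and (b), Maker's turn lowers $T$ by at least
$$L=\frac p{1+p}X^*+Y^* .$$
No value of $X$ increases during this turn. No value of $Y$ increases
in Step~2, because nothing is marked there. Hence, when Breaker's turn
begins, every free edge $g$ satisfies
$$X(g)\le X^*\qquad\text{and}\qquad Y(g)\le Y^* .$$
Each edge that Breaker claims multiplies every weight, and therefore
every $X(g)$ and $Y(g)$, by at most $(1-p)^{-1}$. So by (c) his $j$th
edge of the turn raises $T$ by at most $p(1-p)^{-j}L$. Since
$(1-p)^b=1/2$, his whole turn raises $T$ by at most
$$\sum_{j=1}^b p(1-p)^{-j}L=\left((1-p)^{-b}-1\right)L=L .$$
Thus $T$ does not increase over the round, as required. \qed

\medskip
\noindent\textbf{Remark.} The weight of an open pair is the
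probability that it has no common neighbor when the marked edges are
kept, Breaker's edges are deleted, and every other edge is kept
independently with probability $p$. Weights of this kind, and the
geometric sum that bounds Breaker's turn, are in the manner
of~\cite{ES,Beck}. The obstacle to the usual argument is that Maker's
own move creates half-built paths, so it may give Breaker a better
move than the one Maker has just made. The unmarked second edge
removes this obstacle: it collects the largest value of $Y$ without
raising any other.

\subsection{Proof of Theorem~\ref{thm:main}(i)}

If $b\le0.49\sqrt{n/\ln n}$, then
$$p=1-2^{-1/b}\ge\left(\frac{\ln2}{0.49}-o(1)\right)
\sqrt{\frac{\ln n}{n}} .$$
As $\ln2>0.693>0.49\sqrt2$, we have $p^2(n-2)\ge2\ln n$ for large $n$.
Therefore
$$\binom n2(1-p^2)^{n-2}\le\binom n2e^{-p^2(n-2)}\le\binom n2n^{-2}<1,$$
and Theorem~\ref{thm:criterion} gives Maker a spanning graph of
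diameter at most $2$. \qed

\begin{thebibliography}{9}

\bibitem{Allen} P. Allen, J. B\"ottcher, Y. Kohayakawa, H. Naves and
Y. Person, Making spanning graphs, arXiv:1711.05311.

\bibitem{BMP} J. Balogh, R. Martin and A. Pluh\'ar, The diameter game,
\emph{Random Structures Algorithms} \textbf{35} (2009), 369--389;
arXiv:1605.05698.

\bibitem{Rainbow} J. Barkey, B. Borchardt, D. Clemens,
M. Maksimovi\'c, M. Mikala\v{c}ki and M. Stojakovi\'c, Rainbow
connectivity Maker-Breaker game, arXiv:2603.09770 (2026).

\bibitem{Beck} J. Beck, Remarks on positional games I, \emph{Acta
Math. Acad. Sci. Hungar.} \textbf{40} (1982), 65--71.

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, second edition,
Cambridge University Press, 2001.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games,
\emph{Ann. Discrete Math.} \textbf{2} (1978), 221--229.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial
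game, \emph{J. Combin. Theory Ser. A} \textbf{14} (1973), 298--301.

\bibitem{HL} Y. O. Hamidoune and M. Las Vergnas, A solution to the box
game, \emph{Discrete Math.} \textbf{65} (1987), 157--171.

\end{thebibliography}

\end{document}
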